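\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dv}{div}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}
\begin{frontmatter}
\title{Sharp Nonlinear Instability and Unbounded Growth for Nonhomogeneous Incompressible Viscous Fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the nonhomogeneous incompressible Navier--Stokes equations with gravity in $\R^3$ near a steady density profile which is only assumed to be bounded and bounded away from zero. The profile is nonlinearly stable under perturbations of the velocity if and only if it is nonincreasing in height. In the unstable case the shortest escape time for data of size $\delta$ is $\Lambda^{-1}\ln(1/\delta)+O(1)$, where $\Lambda$ is the maximal linear growth rate, and there are arbitrarily small smooth data for which the vertical velocity grows at the exponential rate $\Lambda$, or faster, for all time. If the profile has limits at $\pm\infty$, the escape can be detected in a fixed ball. If the upper limit exceeds the lower one, every integrable perturbation with nonzero excess mass grows without bound. The results hold for global weak solutions and include two fluids separated by a sharp interface.
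\end{abstract}

\begin{keyword}
Nonhomogeneous Navier--Stokes equations, Rayleigh--Taylor instability, weak solutions, escape time, unbounded growth.
\MSC[2020] 35Q35\sep 76D03\sep 76E30.
\end{keyword}
\end{frontmatter}

\section{Introduction}

The subject of this paper is the Rayleigh--Taylor (RT) instability of a viscous fluid that fills the whole space. The density $\rho$, the velocity $u$ and the pressure $p$ of the fluid satisfy
\begin{equation}\label{NS}
\left\{\begin{array}{l}
\rho_t+\dv(\rho u)=0,\qquad \dv u=0,\\[1mm]
(\rho u)_t+\dv(\rho u\otimes u)+\nabla p=\mu\Delta u-g\rho e_3,
\end{array}\right.
\end{equation}
where $\mu>0$ is the viscosity, $g>0$ is the gravitational constant and $e_3=(0,0,1)$. We fix constants $0<\rho_*\le\rho^*$ and a measurable profile $\bar\rho=\bar\rho(x_3)$ with
\begin{equation}\label{profile}
\rho_*\le\bar\rho\le\rho^*.
\end{equation}
Together with $u=0$ and a pressure with $\bar p'=-g\bar\rho$, it is a steady state. In terms of $\varrho=\rho-\bar\rho$ and $q=p-\bar p$, the perturbed equations are
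\begin{equation}\label{pert}
\left\{\begin{array}{l}
\varrho_t+\dv(\rho u)=0,\qquad \dv u=0,\\[1mm]
(\rho u)_t+\dv(\rho u\otimes u)+\nabla q=\mu\Delta u-g\varrho e_3,
\end{array}\right.
\end{equation}
and their linearization is
\begin{equation}\label{lin}
\varrho_t+\dv(\bar\rho u)=0,\qquad \bar\rho u_t+\nabla q=\mu\Delta u-g\varrho e_3,\qquad \dv u=0.
\end{equation}

Hwang and Guo \cite{HG} proved nonlinear RT instability for a two-dimensional inviscid fluid. For \eqref{pert} in $\R^3$, Jiang, Jiang and Ni \cite{JJN} assumed that $\bar\rho'\in C_0^\infty(\R)$ is positive somewhere. They showed that no estimate $\|u_3(t)\|_{L^2}\le F(\|(\varrho_0,u_0)\|_{H^s})$ with $F(y)\le Ky$ can hold for all small data and all times. This still allows small data to produce solutions that stay small. Instability in the sense of Hadamard was later obtained for regular profiles in horizontally periodic domains \cite{JJW,Ng} and in bounded domains \cite{JJ,J,JZ}. There the spectrum in the horizontal variables is discrete, and the solution is followed only until it reaches a small fixed size. The normal modes in $\R^3$ are studied further in \cite{LN}. Our aim is to treat $\R^3$ with no regularity of $\bar\rho$, and to follow the solution beyond the escape time. This calls for weak solutions.

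Let $\Omega$ be $\R^3$ or a ball $\Omega_R=\{|x|<R\}$ with $R\ge1$. Write $C^\infty_{0,\sigma}(\Omega)$ for the solenoidal test fields, and $L^2_\sigma(\Omega)$ and $V(\Omega)$ for their closures in $L^2$ and $H^1$. Such fields are extended by zero, and $\Omega$ is omitted when it is $\R^3$. Initial data always satisfy
\[
\rho_*\le\rho_0\le\rho^*,\qquad \varrho_0=\rho_0-\bar\rho\in H^{-1}(\R^3),\qquad u_0\in L^2_\sigma(\Omega).
\]

\begin{definition}
A \emph{weak solution} in $\Omega$ is a pair with $\rho_*\le\rho\le\rho^*$ on $(0,\infty)\times\R^3$ and $u\in L^\infty(0,T;L^2_\sigma(\Omega))\cap L^2(0,T;V(\Omega))$ for all $T$, such that for a.e.\ $t$ and all $w\in V(\Omega)$
\begin{gather}
\varrho(t)=\varrho_0-\dv\int_0^t\rho u\dd\tau\quad\text{in }H^{-1}(\R^3),\label{w1}\\
\int\rho u(t)\cdot w=\int\rho_0u_0\cdot w+\int_0^t\Big[\int(\rho u\otimes u-\mu\nabla u):\nabla w-g\langle\varrho,w_3\rangle\Big]\dd\tau.\label{w2}
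\end{gather}
It is an \emph{energy solution} if, for a.e.\ $t$,
\begin{equation}\label{ei}
\frac12\int\rho|u|^2(t)+\mu\int_0^t\|\nabla u\|_{L^2}^2\dd\tau\le\frac12\int\rho_0|u_0|^2-g\int_0^t\langle\varrho,u_3\rangle\dd\tau.
\end{equation}
A weak solution in $\R^3$ is \emph{admissible} if it is an energy solution, or if it is a distributional limit of energy solutions in balls $\Omega_{R_n}$, $R_n\to\infty$, with data $(\rho_0,u_{0,n})$ and $u_{0,n}\to u_0$ in $L^2$.
\end{definition}

All data have a global admissible solution (Proposition \ref{pro:ex}). The second alternative is included because the last term of \eqref{ei} is not weakly continuous in $\R^3$. We measure a perturbation by $\E_0=\|\varrho_0\|_{H^{-1}}+\|u_0\|_{L^2}$ and
\[
\E(t)^2=\|\varrho(t)\|_{H^{-1}}^2+\|u(t)\|_{L^2}^2+\int_{(t-1)_+}^t\|u\|_{H^1}^2\dd\tau .
\]
On $V$ we define the symmetric forms
\[
A(v,w)=\int\bar\rho\,v\cdot w,\quad B(v,w)=\mu\int\nabla v:\nabla w,\quad Q(v,w)=-g\int\bar\rho\,\partial_3(v_3w_3),
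\]
and we write $A(w)=A(w,w)$, and so on. The maximal linear growth rate is
\begin{equation}\label{Lam}
\Lambda=\min\{\lambda\ge0:\ Q(w)\le\lambda^2A(w)+\lambda B(w)\text{ for all }w\in V\}.
\end{equation}
We can now state the main results.

\begin{thm}\label{thm1}
Let $\bar\rho$ satisfy \eqref{profile}.

\emph{(i)} If $\bar\rho$ is nonincreasing and $\rho_0(x)=\bar\rho(x_3-h(x))$ with $h\in C_0^\infty(\R^3)$, possibly zero, then every admissible solution satisfies
\[
\sup_{t>0}\E(t)^2\le C\big(\|u_0\|_{L^2}^2+\|h\|_{L^1}\big).
\]

\emph{(ii)} If $\bar\rho$ is not a.e.\ equal to a nonincreasing function, then $0<\Lambda<\infty$, and there are positive constants $\varepsilon_0,t_0,C$ and $C_s$ $(s\ge0)$ with the following properties.
\begin{enumerate}
\item[\emph{(a)}] Every admissible solution satisfies $\E(t)\le C\E_0e^{\Lambda t}$ as long as $\E_0e^{\Lambda t}\le\varepsilon_0$.
\item[\emph{(b)}] For all $\delta\in(0,1]$ and $T\ge t_0$ there is $u_0\in C^\infty_{0,\sigma}$, with $\|u_0\|_{H^s}\le C_s\delta$ for all $s$, such that every admissible solution with data $(\varrho_0,u_0)=(0,u_0)$ satisfies
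\[
\sup_{\tau\le t}\|u_3(\tau)\|_{L^2}\ge\delta e^{\Lambda t}\quad\text{for }t_0\le t\le T.
\]
\item[\emph{(c)}] Let $\delta\in(0,1]$, let $\omega(t)\to0$ as $t\to\infty$, and let $(\varrho_0,u^\flat)$ be compactly supported data, possibly zero. There is a solenoidal $v$, with $\|v\|_{H^s}\le C_s\delta$ for all $s$, such that every admissible solution with data $(\varrho_0,u^\flat+v)$ satisfies
\[
\sup_{\tau\le t}\|u_3(\tau)\|_{L^2}\ge\omega(t)e^{\Lambda t}\quad\text{for all large }t.
\]
\end{enumerate}
\end{thm}

The data in (b) and (c) are spread over a large region. The next theorem shows that the instability is also visible locally. It concerns profiles for which the essential limits
\begin{equation}\label{limits}
\rho_\pm=\lim_{x_3\to\pm\infty}\bar\rho(x_3)
\end{equation}
exist. These include all monotone profiles and all profiles of \cite{JJN}.

\begin{thm}\label{thm2}
Assume \eqref{profile}, \eqref{limits} and $0<\lambda<\Lambda$. There are a ball $\mathcal O$ and positive constants $\varepsilon_1$, $C_s$ with the following property. For every small $\delta>0$ there is $u_0\in C^\infty_{0,\sigma}$, with $\|u_0\|_{H^s}\le C_s\delta$ for all $s$, such that every admissible solution with data $(0,u_0)$ satisfies
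\[
\|u_3(t)\|_{L^2(\mathcal O)}\ge\varepsilon_1,\qquad\|(u_1,u_2)(t)\|_{L^2(\mathcal O)}\ge\varepsilon_1
\]
for a set of times $t\le\lambda^{-1}\ln(1/\delta)$ of positive measure.
\end{thm}

When the heavier fluid lies on top, unbounded growth does not require specially constructed data.

\begin{thm}\label{thm3}
Assume \eqref{profile}, \eqref{limits} and $\rho_+>\rho_-$. Let $\varrho_0,u_0\in L^1(\R^3)$ and $m:=\int\varrho_0\ne0$. Then every weak solution in $\R^3$ satisfies
\[
\sup_{t\le T}\E(t)\ge c|m|^{1/2}\Big(\frac T{\ln T}\Big)^{1/4}\quad\text{for all large }T,
\]
where $c>0$ does not depend on the data. The same bound holds with $\|(\varrho,u)(t)\|_{L^2}$ in place of $\E(t)$.
\end{thm}

\begin{rem}
By (a) and (b), the shortest time in which data of size $\delta$ reach a small fixed size is $\Lambda^{-1}\ln(1/\delta)+O(1)$. By (c), the estimate considered in \cite{JJN} fails for \emph{every} finite function $F$. The proofs use a solution only on the time interval under discussion. They therefore apply to a classical solution of finite energy throughout its lifespan. We make no claim about the regularity or uniqueness of weak solutions.
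\end{rem}

\begin{rem}
Theorem \ref{thm3} applies to all compactly supported perturbations outside the hyperplane $m=0$, however small they are. For a nonconstant monotone profile, take $\rho_0=\bar\rho(x_3-h)$ with $m\neq0$ and a compactly supported $u_0$. By Theorems \ref{thm1}(i) and \ref{thm3}, an admissible solution is bounded if and only if the profile is nonincreasing. We do not know whether compactly supported data can grow without bound when $m=0$, or for every unstable profile with $\rho_+\le\rho_-$. We do not expect the exponent $1/4$ to be optimal. We also do not know whether (a) remains true after the escape time.
\end{rem}

The proofs have four steps. (1) In Section 2 we derive sharp linear bounds, using for the upper bound the energy argument of Guo and Tice \cite{GT}, and we obtain pointwise estimates for long growing waves. (2) In Section 3 we run a bootstrap of Guo--Strauss type \cite{GS}. To avoid derivatives of the density, we control a weak norm of the momentum by duality and recover the energy norm from \eqref{ei}. (3) In Sections 4 and 5 we prove the exponential lower bounds. Section 4 follows the compactness and uniqueness scheme of \cite{JJN}, but averages over horizontal translations where \cite{JJN} rescales the amplitude. This is what allows solutions of any size. Section 5 uses a wave packet, as is customary for continuous spectrum \cite{DG}, with phases that focus at the escape time. (4) In Section 6 we test the equations against a growing mode of small wave number $k$. Testing against an unstable eigenfunction is a classical device; see for instance \cite{KS}. The point here is that the mode grows at a rate comparable to $k^{1/2}$ and detects the excess mass, while a bounded solution contributes only $O(k^{1/4})$ through the nonlinear terms.

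We close with some related work. For two viscous fluids with a free interface, nonlinear instability was proved for regular solutions in \cite{PS,WT}. For the horizontally periodic Stokes interface problem in two dimensions, \cite{GGS} constructs small solutions that grow exponentially on any prescribed finite interval, and \cite{GGHSY} proves infinite-time growth of the length or curvature of symmetric interfaces. Virial identities give growth of regular inviscid solutions as long as these exist \cite{AZ,Y}. Closest to Theorem \ref{thm3} is the work of Brandolese and Schonbek \cite{BS}. For the Boussinesq system with thermal diffusion near a constant state, they show that small localized data with nonzero mean temperature have $\|u(t)\|_{L^2}\sim t^{1/4}$. In a stratified fluid, excess mass alone does not cause growth, as Theorem \ref{thm1}(i) shows.

\textit{Notation:} We write $x=(x_h,x_3)$ and $u=(u_h,u_3)$, and $\|\cdot\|$ is the $L^2$-norm. A hat denotes the Fourier transform in $x_h$. Suprema in time are essential suprema. Positive constants $c,C$ may depend on $\bar\rho,\rho_*,\rho^*,\mu,g$ and on a fixed rate $\lambda$ in Proposition \ref{pro:up} and Section 5, but never on $\Omega$.

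\section{Solutions of the linearized problem}

For $v,w\in V$ we have $v\cdot\nabla w_3=\dv(vw_3)$. Since $\bar\rho$ depends only on $x_3$, it follows that
\begin{equation}\label{Qform}
Q(v,w)=-g\int\bar\rho\,v\cdot\nabla w_3.
\end{equation}
From this and the definition of $Q$,
\begin{equation}\label{Qb}
|Q(v,w)|\le\kappa A(v)^{1/2}B(w)^{1/2},\qquad |Q(v)|\le C\|v_3\|\,\|\nabla v\|
\end{equation}
with a constant $\kappa$. In particular $\Lambda<\infty$.

Suppose that $\bar\rho$ is not nonincreasing. Then $\langle\bar\rho',\varphi\rangle>0$ for some test function $\varphi\ge0$. Taking $\psi=\chi\sqrt{\varphi+\epsilon}$, with a cutoff $\chi$ and small $\epsilon$, we get $\psi\in C_0^\infty(\R)$ with $\langle\bar\rho',\psi^2\rangle>0$. For $0\neq\phi\in C_0^\infty(\R^2)$, the field $w=(-\psi'\phi,0,\psi\partial_1\phi)$ is solenoidal and $Q(w)>0$. Hence $\Lambda>0$. We assume this for the rest of the section.

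If $\varrho_0=0$, then \eqref{lin} becomes, for the displacement $\zeta=\int_0^tu\dd\tau$,
\begin{equation}\label{disp}
A(\zeta_{tt},w)+B(\zeta_t,w)=Q(\zeta,w)\quad\text{for all test fields }w.
\end{equation}

\subsection{The exponential growth rate}

We need \eqref{disp} in several spaces, so we treat it abstractly. Let $\mathcal V\subset\mathcal H$ be separable Hilbert spaces, with $\mathcal V$ dense, whose squared norms are $A+B$ and $A$, where $B\ge0$. Let $Q$ be a symmetric form on $\mathcal V$ that satisfies the first inequality in \eqref{Qb}. By Galerkin's method, for $\zeta(0)\in\mathcal V$ and $\zeta_t(0)\in\mathcal H$ there is a unique solution $\zeta\in H^1(0,T;\mathcal V)$ of \eqref{disp}. It has $\zeta_t\in C([0,T];\mathcal H)$, and with $D(t)=\int_0^tB(\zeta_t)\dd\tau$ it satisfies
\begin{equation}\label{linen}
A(\zeta_t)+2D=Q(\zeta)+A(\zeta_t(0))-Q(\zeta(0)).
\end{equation}

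\begin{lem}\label{lem:lin}
Let $\lambda>0$ be such that $a_\lambda:=\lambda^2A+\lambda B-Q\ge0$.

\emph{(1)} With $I=\|\zeta(0)\|_{\mathcal V}^2+\|\zeta_t(0)\|_{\mathcal H}^2$, we have
\[
\|\zeta(t)\|_{\mathcal V}^2+\|\zeta_t(t)\|_{\mathcal H}^2+\int_0^t\|\zeta_t\|_{\mathcal V}^2\dd\tau\le CIe^{2\lambda t}.
\]

\emph{(2)} Let $\zeta(0)=0$ and $\zeta_t(0)=f$. Suppose that some $w\in\mathcal V$ and $\eta\ge0$ satisfy $\|f\|_{\mathcal H}+\|w\|_{\mathcal V}\le C_0$, $A(f,w)\ge1/C_0$ and $a_\lambda(w)\le\eta^2$. Then $Q(\zeta(t))\ge ce^{2\lambda t}$ for $t_0\le t\le c/\eta$.

The constants depend only on $\kappa$, on $C_0$, and on positive upper and lower bounds for $\lambda$.
\end{lem}

\begin{proof}
(1) Put $y=A(\zeta)+\int_0^tB(\zeta)\dd\tau$. Integrating $\frac{\mathrm d}{\mathrm dt}B(\zeta)=2B(\zeta,\zeta_t)$ gives
\[
\lambda B(\zeta)\le D+\lambda^2\int_0^tB(\zeta)\dd\tau+CI.
\]
By \eqref{linen} and $a_\lambda\ge0$, it follows that $A(\zeta_t)+D\le\lambda^2y+CI$. Therefore
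\[
\lambda y'\le A(\zeta_t)+\lambda^2A(\zeta)+\lambda B(\zeta)\le2\lambda^2y+CI.
\]
Hence $y\le CIe^{2\lambda t}$, and the preceding inequalities bound the remaining terms.

(2) The function $J=A(\zeta_t,w)+\lambda^{-1}Q(\zeta,w)$ satisfies $J'-\lambda J=-\lambda^{-1}a_\lambda(\zeta_t,w)$. The Cauchy--Schwarz inequality for $a_\lambda$ gives $|a_\lambda(\zeta_t,w)|\le C\eta\|\zeta_t\|_{\mathcal V}$. By (1),
\[
e^{-\lambda t}J(t)\ge C_0^{-1}-C\eta(1+t)\ge(2C_0)^{-1}\quad\text{for }1\le t\le c/\eta.
\]
On the other hand, $J\le CA(\zeta_t)^{1/2}+CB(\zeta)^{1/2}$. For $1\le L\le t$, (1) also gives
\[
B(\zeta(t))^{1/2}\le\int_0^tB(\zeta_t)^{1/2}\dd\tau\le(LD(t))^{1/2}+Ce^{\lambda(t-L)}.
\]
Fixing $L$ large, we obtain $A(\zeta_t)+2D\ge ce^{2\lambda t}$. The claim follows from \eqref{linen}.
\end{proof}

Since $V(\Omega)\subset V$, the lemma applies in $V(\Omega)$ with $\lambda=\Lambda$. Let $\mathbb P$ be the orthogonal projection onto $L^2_\sigma(\Omega)$, and let $S=I-\mathbb P\Delta$ be the shifted Stokes operator. Then $\|S^{1/2}f\|=\|f\|_{H^1}$ and $\|f\|_{H^2(\Omega)}\le C\|Sf\|$. By scaling, the latter constant does not depend on the ball.

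\begin{lem}\label{lem:reg}
Let $\zeta$ solve \eqref{disp} in $V(\Omega)$ with $\zeta(0)=0$ and $\zeta_t(0)=f\in D(S)$. Then
\[
\|\zeta(t)\|_{H^2(\Omega)}+\|\zeta_t(t)\|_{H^1}+\|\zeta_{tt}\|_{L^2(0,t;H^1)}\le Ce^{\Lambda t}\|Sf\|.
\]
\end{lem}

\begin{proof}
Define $f_1\in L^2_\sigma(\Omega)$ by $A(f_1,\cdot)=-B(f,\cdot)$, so that $\|f_1\|\le C\|Sf\|$. The time integral of the solution with data $(f,f_1)$ is $\zeta$. Thus Lemma \ref{lem:lin}(1) applies to $\zeta_t$. It bounds the last two terms, and also $\|\zeta_{tt}(t)\|$. By \eqref{disp} and \eqref{Qb}, $\|S\zeta_t\|\le C(\|\zeta_{tt}\|+\|\zeta_t\|+\|\nabla\zeta\|)$. Integration in time bounds the first term.
\end{proof}

\begin{lem}\label{lem:low}
There are constants $t_0\ge L>0$ and $C_s$ with the following property. For every $T$ there is $f_T\in C^\infty_{0,\sigma}$, with $\|f_T\|_{H^s}\le C_s$ for all $s$, such that the solution of \eqref{disp} with data $(0,f_T)$ satisfies
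\[
\|\zeta_3(t)-\zeta_3(t-L)\|\ge2Le^{\Lambda t}\quad\text{for }t_0\le t\le T.
\]
\end{lem}

\begin{proof}
By the minimality of $\Lambda$, the form $a_\Lambda$ is not coercive on $V$. So for every $\eta>0$ there is $w\in C^\infty_{0,\sigma}$ with $\|w\|_{H^1}=1$ and $a_\Lambda(w)\le\eta^2$. For small $\eta$ we have $Q(w)\ge c$, and hence $\|w\|\ge c$ by \eqref{Qb}. Let $f$ be a mollification of $w$ at a small scale that does not depend on $\eta$. Then $A(f,w)\ge c$ and $\|f\|_{H^s}\le C_s$.

Take $\eta$ so small that Lemma \ref{lem:lin}(2) applies up to time $T$. Together with \eqref{Qb} and Lemma \ref{lem:lin}(1), it gives $\|\zeta_3(t)\|\ge ce^{\Lambda t}$, while $\|\zeta_3(t-L)\|\le Ce^{\Lambda(t-L)}$. It remains to fix $L$ large, increase $t_0$, and multiply $f$ by a constant.
\end{proof}

\subsection{Growing modes}

For $k>0$ and $\psi\in H^2(\R)$, set
\begin{gather*}
A_k(\psi)=\int_\R\bar\rho\big(\psi^2+k^{-2}\psi'^2\big),\qquad
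B_k(\psi)=\mu\int_\R\big(k^2\psi^2+2\psi'^2+k^{-2}\psi''^2\big),\\
Q_0(\psi)=-g\int_\R\bar\rho\,(\psi^2)'.
\end{gather*}
The first inequality in \eqref{Qb} holds for these forms, uniformly in $k$. For $|\xi|=k$, the plane wave
\begin{equation}\label{W}
W_\xi[\psi]=\big(i\xi k^{-2}\psi'(x_3),\ \psi(x_3)\big)e^{i\xi\cdot x_h}
\end{equation}
is solenoidal. If $v\in V$, then $\partial_3\hat v_3=-i\xi\cdot\hat v_h$. Hence, for a.e.\ $\xi$,
\begin{equation}\label{fiber}
A\big(v,\overline{W_\xi[\psi]}\big)=A_k(\hat v_3(\xi),\psi),
\end{equation}
where integration in $x_h$ is understood as the Fourier transform. The same identity links $B$ with $B_k$, and $Q$ with $Q_0$.

Let $\lambda(k)$ be the least $\lambda\ge0$ such that $Q_0\le\lambda^2A_k+\lambda B_k$. This function is bounded and lower semicontinuous. For $v\in V$ and $\psi=\hat v_3(\xi)$, we have $|\hat v_h|\ge|\psi'|/k$ and $|\partial_3\hat v_h|\ge|\psi''|/k$. Plancherel's theorem therefore gives
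\begin{equation}\label{sup}
\Lambda\le\sup_{k>0}\lambda(k).
\end{equation}

Now assume \eqref{limits}, and put $r=\bar\rho-\rho_\pm$ for $\pm x_3>0$. Then
\begin{equation}\label{Q0}
Q_0(\psi)=g(\rho_+-\rho_-)\psi(0)^2-2g\int_\R r\psi\psi'.
\end{equation}
Since $r\to0$ at infinity, $Q_0$ is weakly continuous on bounded subsets of $H^2(\R)$. If $\lambda=\lambda(k)>0$, the supremum of $Q_0/(\lambda^2A_k+\lambda B_k)$ equals $1$, and it is therefore attained. A maximizer $\psi_k$ satisfies
\begin{equation}\label{mode}
\lambda^2A_k(\psi_k,\cdot)+\lambda B_k(\psi_k,\cdot)=Q_0(\psi_k,\cdot).
\end{equation}
For smooth profiles these are the modes of \cite{JJN}.

\subsection{Long waves}

\begin{lem}\label{lem:long}
Assume \eqref{limits} and $\rho_+>\rho_-$. For all small $k$, the rate $\lambda=\lambda(k)$ satisfies $ck\le\lambda^2\le Ck$. Moreover, $\psi=\psi_k$ can be normalized so that $A_k(\psi)=1/k$ and
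\[
\psi(0)\ge c,\qquad\|\psi\|_{L^\infty}\le C,\qquad\|\psi'\|_{L^\infty}\le Ck,\qquad\|\psi''\|_{L^\infty}\le Ck\lambda^{1/2}.
\]
\end{lem}

\begin{proof}
The inequality $Q_0(\psi)\le C\|\psi\|\|\psi'\|\le CkA_k(\psi)$ gives $\lambda^2\le Ck$. Next test with $\Psi(kx_3)$, where $\Psi\in C_0^\infty(\R)$ and $\Psi(0)=1$. For this function $Q_0\to g(\rho_+-\rho_-)$ as $k\to0$, while $A_k\le C/k$ and $B_k\le Ck$. Hence $\lambda^2\ge ck$.

The normalization $A_k(\psi)=1/k$ gives
\[
\|\psi\|\le Ck^{-1/2},\qquad\|\psi'\|\le Ck^{1/2},\qquad\|\psi\|_{L^\infty}\le C.
\]
For any $\ell>0$, the integral in \eqref{Q0} is at most $C\sup_{|x_3|>\ell}|r|+C(\ell k)^{1/2}$. So it tends to zero with $k$. Since $Q_0(\psi)\ge\lambda^2/k\ge c$, we may assume that $\psi(0)\ge c$.

Define the distribution
\[
P=(\lambda^2\bar\rho+2\lambda\mu k^2)\psi'-\lambda\mu\psi'''+gk^2\bar\rho\psi.
\]
Equation \eqref{mode} says that
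\[
P'=(\lambda^2k^2\bar\rho+\lambda\mu k^4)\psi+gk^2\bar\rho\psi'.
\]
Thus $\|P'\|\le Ck^{5/2}$, and $P$ oscillates by at most $Ck^2$ on intervals of length $1/k$. Now average $P$ against a smooth bump of width $1/k$, moving the three derivatives in $\psi'''$ onto the bump. The result is $O(k^2)$, wherever the bump is centered. Consequently $\|P\|_{L^\infty}\le Ck^2$.

The function $\phi=\psi'\in H^1(\R)$ therefore satisfies
\[
\big|-\mu\phi''+(\lambda\bar\rho+2\mu k^2)\phi\big|\le Ck^2/\lambda.
\]
The weak maximum principle gives $\|\phi\|_{L^\infty}\le Ck^2/\lambda^2\le Ck$, and then $\|\phi''\|_{L^\infty}\le Ck\lambda$. Finally, $\|\phi'\|_{L^\infty}^2\le C\|\phi\|_{L^\infty}\|\phi''\|_{L^\infty}\le Ck^2\lambda$.
\end{proof}

\section{Nonlinear energy estimates}

\subsection{Existence of admissible solutions}

By \eqref{w1}, \eqref{ei} and Young's inequality, an energy solution satisfies
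\begin{gather}
\|\varrho(t)\|_{H^{-1}}\le\|\varrho_0\|_{H^{-1}}+C\int_0^t\|u\|\dd\tau,\label{e1}\\
\|u(t)\|^2+\int_0^t\|u\|_{H^1}^2\dd\tau\le C\|u_0\|^2+C\int_0^t\big(\|u\|^2+\|\varrho\|_{H^{-1}}^2\big)\dd\tau.\label{e2}
\end{gather}
Gronwall's inequality yields
\begin{equation}\label{crude}
\E(t)\le Ce^{Ct}\E_0.
\end{equation}
Upper bounds for $\E$ are preserved under weak limits. So \eqref{crude} holds for all admissible solutions.

We use two results from the book of Lions \cite[Theorems 2.1 and 2.4]{L}.
\begin{enumerate}
\item[(L1)] In a ball, with the no-slip condition and data as above, \eqref{NS} has a global weak solution. It satisfies $\rho_*\le\rho\le\rho^*$ and the energy inequality with work term $-g\int_0^t\!\int\rho u_3$.
\item[(L2)] Let solenoidal fields $u_n$ converge weakly to $u$ in $L^2(0,T;H^1(\R^3))$. Let $\rho_n\ge0$ be uniformly bounded solutions of the corresponding continuity equations, with the same initial value. Then $\rho_n$ converges in $C([0,T];L^2_{\rm loc})$ to the unique bounded solution associated with $u$.
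\end{enumerate}

\begin{pro}\label{pro:ex}
For all initial data there is an admissible solution.
\end{pro}

\begin{proof}
Choose $u_{0,n}\in L^2_\sigma(\Omega_n)$ converging to $u_0$. Take the solutions $(\rho_n,u_n)$ given by (L1), extended by $(\rho_0,0)$. Since $\bar\rho e_3$ is a gradient, they are energy solutions. By \eqref{crude} and (L2), along a subsequence $u_n\rightharpoonup u$ in $L^2(0,T;H^1)$ and $\rho_n\to\rho$ in $C([0,T];L^2_{\rm loc})$, for every $T$.

For $w\in C^\infty_{0,\sigma}$, the functions $t\mapsto\int\rho_nu_n\cdot w$ are equicontinuous by \eqref{w2}. Hence they converge to $\int\rho u\cdot w$ for a.e.\ $t$. For a.e.\ $t$, any weak $L^2$ limit point $v$ of $u_n(t)$ therefore satisfies $\int\rho(t)(v-u(t))\cdot w=0$ for all such $w$, and so $v=u(t)$. It follows that $u_n\to u$ in $L^2(0,T;H^{-1}_{\rm loc})$, and by interpolation in $L^2(0,T;L^2_{\rm loc})$. We can now pass to the limit in \eqref{w1} and \eqref{w2}.
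\end{proof}

\subsection{Nonincreasing profiles}

The following estimate rests on the available potential energy of Holliday and McIntyre \cite{HM}.

\begin{pro}\label{pro:st}
Under the assumptions of Theorem \ref{thm1}(i), every weak solution in $\Omega$ satisfies
\[
\int_0^t\langle\varrho,u_3\rangle\dd\tau\ge c\|\varrho(t)\|_{H^{-1}}^2-C\|h\|_{L^1}.
\]
\end{pro}

\begin{proof}
First let $u$ be any smooth, compactly supported solenoidal field. Let $Y$ be transported by $u$, with $Y(0)=x_3-h$, so that $\rho=\bar\rho(Y)$. Put
\[
e=\int_Y^{x_3}\big(\bar\rho(Y)-\bar\rho(y)\big)\dd y\ge0.
\]
Along particle paths the derivative of $e$ is $\varrho u_3$. Hence
\[
\int_0^t\langle\varrho,u_3\rangle\dd\tau=\int e(t)-\int e(0)\ge\int e(t)-C\|h\|_{L^1}.
\]

We take $\bar\rho$ right continuous and let $\nu=-\bar\rho'$, a finite positive measure. For fixed $t$ and $x_h$, let $E_y$ be the set of $x_3$ with $\min(x_3,Y)<y\le\max(x_3,Y)$. By Fubini's theorem,
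\[
\int_\R|\varrho|\dd x_3=\int|E_y|\dd\nu(y),\qquad
\int_\R e\dd x_3=\iint_{E_y}|x_3-y|\dd x_3\dd\nu(y)\ge\frac14\int|E_y|^2\dd\nu(y).
\]
Thus $(\int|\varrho|\dd x_3)^2\le C\int e\dd x_3$. Since $L^1(\R)\subset H^{-1}(\R)$, we get $\|\varrho\|_{H^{-1}}^2\le C\int e$. This proves the estimate for smooth $u$.

In general, approximate $u$ strongly in $L^2(0,t;H^1)$ by such fields. By \eqref{w1} and (L2), the corresponding density perturbations are bounded in $H^{-1}$ and converge weakly to $\varrho$ at each time. So the estimate passes to the limit.
\end{proof}

\subsection{Estimates up to the escape time}

We need two inequalities. The first is
\begin{equation}\label{tri}
\Big|\int\varrho\,u\cdot\phi\Big|\le C\|\varrho\|_{H^{-1}}^{2/3}\|u\|_{H^1}\|\phi\|_{H^1(\Omega)},\qquad u\in V(\Omega).
\end{equation}
Indeed, $G=(1-\Delta)^{-1/2}\varrho$ satisfies $\|G\|=\|\varrho\|_{H^{-1}}$ and $\|G\|_{L^\infty}\le\|\varrho\|_{L^\infty}\le\rho^*$. Hence $\|\varrho\|_{W^{-1,3}}\le C\|\varrho\|_{H^{-1}}^{2/3}$. Moreover, $\|u\cdot\phi\|_{W^{1,3/2}}\le C\|u\|_{H^1}\|\phi\|_{H^1(\Omega)}$ by Sobolev's inequality.

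The second is, for $v\in V(\Omega)$ and $\rho_*\le\rho\le\rho^*$,
\begin{equation}\label{int}
\|v\|\le C\|S^{-1}\mathbb P(\rho v)\|^{1/3}\|v\|_{H^1}^{2/3}.
\end{equation}
It follows from
\[
\rho_*\|v\|^2\le\|S^{-1/2}\mathbb P(\rho v)\|\,\|v\|_{H^1}\le\|S^{-1}\mathbb P(\rho v)\|^{1/2}(\rho^*\|v\|)^{1/2}\|v\|_{H^1}.
\]

\begin{pro}\label{pro:up}
Let $\frac35\Lambda<\lambda\le\Lambda$. There are $\alpha_0,C>0$ with the following property. Let $\E_0\le\delta$ and $\alpha:=\delta e^{\lambda T}\le\alpha_0$, and assume one of two conditions:
\begin{enumerate}
\item[\emph{(A)}] $\lambda=\Lambda$;
\item[\emph{(B)}] $\varrho_0=0$, $u_0\in C^\infty_{0,\sigma}$, and the solution $\zeta^l$ of \eqref{disp} with data $(0,u_0)$ satisfies $\|\zeta^l_t(t)\|+\|\zeta^l(t)\|_{H^1}\le\delta e^{\lambda t}$ on $[0,T]$.
\end{enumerate}
Then every admissible solution satisfies $\E(t)\le C\delta e^{\lambda t}$ on $[0,T]$. In case \emph{(B)}, moreover,
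\begin{equation}\label{err}
\Big\|\int_0^Tu\dd t-\zeta^l(T)\Big\|\le C\alpha^{11/9}.
\end{equation}
\end{pro}

\begin{proof}
\emph{Step 1: duality.} Consider a weak solution in $\Omega$, and let $f$ and $\zeta$ be as in Lemma \ref{lem:reg}. Test \eqref{w2} with $\zeta_t(t-\tau)$ and \eqref{w1} with $-g\zeta_3(t-\tau)$. Lemma \ref{lem:reg} justifies this, because $\mathbb P(\rho u)\in W^{1,1}(0,T;V(\Omega)^*)$ and $\varrho\in W^{1,\infty}(0,T;H^{-1})$. By \eqref{Qform} and \eqref{disp} the linear terms cancel, and we get
\begin{equation}\label{dual}
\int\rho u(t)\cdot f=\ell_t(f)+\int_0^t\!\!\int\big[\rho u\otimes u:\nabla\zeta_t-\varrho u\cdot(\zeta_{tt}+g\nabla\zeta_3)\big]\dd\tau.
\end{equation}
Here $\zeta$ is evaluated at $t-\tau$, and
\[
\ell_t(f)=\int\rho_0u_0\cdot\zeta_t(t)-g\langle\varrho_0,\zeta_3(t)\rangle.
\]
If $\varrho_0=0$, the same computation for the linear solution in $\Omega$ gives $\ell_t(f)=A(\zeta^l_t(t),f)$.

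The function
\[
X(t)=\sup_{\tau\le t}e^{-\lambda\tau}\Big(\|\varrho(\tau)\|_{H^{-1}}^2+\int_0^\tau\|u\|_{H^1}^2\Big)^{1/2}
\]
is continuous. Split the time integral in \eqref{dual} into unit intervals. Use $H^1\subset L^4$ for the first term, \eqref{tri} for the second, and Lemma \ref{lem:reg} for both. With $x=X(t)e^{\lambda t}$ and $\frac53\lambda>\Lambda$, we find
\begin{equation}\label{nl}
\begin{split}
\Big|\int\rho u(t)\cdot f-\ell_t(f)\Big|&\le C\|Sf\|\sum_{j\ge0}e^{\Lambda j}\big[(xe^{-\lambda j})^2+(xe^{-\lambda j})^{5/3}\big]\\
&\le C\|Sf\|\,(x^2+x^{5/3}).
\end{split}
\end{equation}

\emph{Step 2: bootstrap.} Consider an energy solution in $\Omega$ with $\E_0\le2\delta$, and suppose that
\begin{equation}\label{ell}
|\ell_t(f)|\le C\delta e^{\lambda t}\|Sf\|\quad\text{on }[0,T].
\end{equation}
Fix $t\le T$, and put $X=X(t)$ and $\beta=\delta+X(x+x^{2/3})$. By \eqref{nl}, $\|S^{-1}\mathbb P(\rho u)(\tau)\|\le C\beta e^{\lambda\tau}$ for $\tau\le t$. By \eqref{int} and H\"older's inequality,
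\[
\int_0^\tau\|u\|^2\le C\beta^{2/3}X^{4/3}e^{2\lambda\tau}.
\]
Summing over unit intervals in \eqref{e1} and then using \eqref{e2}, we obtain
\begin{equation}\label{close}
\|\varrho(\tau)\|_{H^{-1}}^2+\|u(\tau)\|^2+\int_0^\tau\|u\|_{H^1}^2\le C\big(\delta^2+\beta^{2/3}X^{4/3}\big)e^{2\lambda\tau}.
\end{equation}
Hence $X\le C\beta$. That is, for some $C_1\ge2$,
\[
X(t)\le C_1\delta+C_1X(t)(x+x^{2/3}).
\]
If $\alpha_0$ is small, then $X(t)\le3C_1\delta$ implies $X(t)\le2C_1\delta$. Since $X(0)\le2\delta$, continuity gives $X\le2C_1\delta$ on $[0,T]$. Now \eqref{close} yields $\E(t)\le C\delta e^{\lambda t}$.

\emph{Step 3: admissible solutions.} In case (A), Lemma \ref{lem:reg} gives \eqref{ell} in every $\Omega$. In case (B), \eqref{ell} holds in $\R^3$ by assumption.

It also holds in $\Omega_{R_n}$ for large $n$, because the linear velocities in these balls converge to $\zeta^l_t$ in $C([0,T];L^2)$. To see this, note that $\zeta^l\in H^2(0,T;V)$ by Lemma \ref{lem:reg}. Its $H^1$-orthogonal projections onto $V(\Omega_{R_n})$ converge to it in that space. They therefore solve \eqref{disp} in $\Omega_{R_n}$ up to errors that tend to zero in $L^2(0,T;V(\Omega_{R_n})^*)$. The energy identity for the difference and Gronwall's inequality give the convergence.

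Thus Step 2 applies, and its bounds pass to weak limits.

\emph{Step 4: the error.} In case (B), put $Z=\int_0^Tu\dd t-\zeta^l(T)$. Then
\[
\bar\rho Z=\int_0^T\big[(\rho u-\bar\rho\zeta^l_t)-\varrho u\big]\dd t.
\]
By \eqref{nl} in $\R^3$ and \eqref{tri}, we have $\|S^{-1}\mathbb P(\bar\rho Z)\|\le C\alpha^{5/3}$. Also $\|Z\|_{H^1}\le C\alpha$. Applying \eqref{int} with $\bar\rho$ in place of $\rho$ proves \eqref{err}.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

Part (i) follows from \eqref{ei} and Proposition \ref{pro:st} for energy solutions, and then by weak limits for all admissible solutions. We showed in Section 2 that $0<\Lambda<\infty$ in case (ii). Part (a) is case (A) of Proposition \ref{pro:up}. The next lemma, which has no smallness assumption, gives the other two parts.

\begin{lem}\label{lem:av}
Let $f\in C^\infty_{0,\sigma}$, let $\zeta$ solve \eqref{disp} with data $(0,f)$, and let $T,M,\eta>0$. The following holds for all large $N$. Let $x^1,\dots,x^N$ be points of the plane $x_3=0$ such that the balls $x^j+\Omega_N$ are disjoint. Suppose that a weak solution in $\R^3$ has $\E\le M$ on $[0,T]$, and that
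\[
\varrho_0=0,\qquad u_0=N^{-1/2}f(\cdot-x^j)\quad\text{in }x^j+\Omega_N,\quad1\le j\le N.
\]
Then
\[
\Big\|\int_{t'}^tu_3\dd\tau\Big\|\ge\|\zeta_3(t)-\zeta_3(t')\|-\eta\quad\text{for }0\le t'\le t\le T.
\]
\end{lem}

\begin{proof}
Suppose that the conclusion fails for a sequence $N\to\infty$, with solutions $(\rho^N,u^N)$ and times $t_N'\to t'$, $t_N\to t$. Define
\[
v^N=N^{-1/2}\sum_{j=1}^Nu^N(\cdot+x^j).
\]
The balls are disjoint, so the Cauchy--Schwarz inequality gives $\|v^N\|_{L^2(\Omega_N)}\le\|u^N\|$. The same holds for gradients, and for time integrals of the third components. Hence a subsequence converges weakly in $L^2(0,T;H^1_{\rm loc})$ to some $v\in L^2(0,T;V)$, and
\begin{equation}\label{contra}
\Big\|\int_{t'}^tv_3\dd\tau\Big\|\le\|\zeta_3(t)-\zeta_3(t')\|-\eta.
\end{equation}

Given $w\in C^\infty_{0,\sigma}$, use $w^N=N^{-1/2}\sum_jw(\cdot-x^j)$ in \eqref{w2}, and eliminate $\varrho^N$ from the gravity term by \eqref{w1}. The forms $A$, $B$, $Q$ are invariant under horizontal translations. So for large $N$ and a.e.\ $\tau$,
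\[
A(v^N(\tau),w)+\int_0^\tau B(v^N,w)=A(f,w)+\int_0^\tau Q\Big(\int_0^\sigma v^N,w\Big)\dd\sigma+R^N(\tau).
\]
The remainder $R^N$ consists of $\int\varrho^Nu^N\cdot w^N$ and of time integrals of
\[
\int\rho^Nu^N\otimes u^N:\nabla w^N\quad\text{and}\quad\int\varrho^Nu^N\cdot\nabla w^N_3.
\]
We have $\|w^N\|_{W^{2,\infty}}\le C_wN^{-1/2}$, and
\begin{equation}\label{tri2}
\Big|\int\varrho\,u\cdot\phi\Big|\le C\|\varrho\|_{H^{-1}}\|u\|_{H^1}\|\phi\|_{W^{1,\infty}}.
\end{equation}
Therefore $R^N\to0$ in $L^1(0,T)$. Thus $\int_0^\tau v$ solves \eqref{disp} with data $(0,f)$, and by uniqueness it equals $\zeta(\tau)$. This contradicts \eqref{contra}.
\end{proof}

To prove (b), apply Lemma \ref{lem:av} with $f=\delta f_T$ from Lemma \ref{lem:low} and $\eta=L\delta$. Take
\[
u_0=N^{-1/2}\sum_jf(\cdot-x^j),
\]
where $N$ is so large that $f$ is supported in $\Omega_N$. Then $\|u_0\|_{H^s}=\|f\|_{H^s}\le C_s\delta$. In particular, \eqref{crude} supplies a bound $M$ that does not depend on $N$. For $t_0\le t\le T$ we obtain
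\[
L\sup_{\tau\le t}\|u_3(\tau)\|\ge\Big\|\int_{t-L}^tu_3\dd\tau\Big\|\ge2L\delta e^{\Lambda t}-L\delta\ge L\delta e^{\Lambda t}.
\]

To prove (c), choose $t_0\le T_0<T_1<\dots$ tending to infinity, such that $\omega(t)\le2^{-n}\delta$ for $t\ge T_{n-1}$. For $n\ge1$, let $v_n$ be the field just constructed, with $2^{-n}\delta$ and $T_n$ in place of $\delta$ and $T$. This time take for $M$ the bound given by \eqref{crude} on $[0,T_n]$ for all data with
\[
\E_0\le\|\varrho_0\|_{H^{-1}}+\|u^\flat\|+\sup_T\|f_T\|.
\]
Choose all the balls, for all $n$, disjoint from one another and from the support of $(\varrho_0,u^\flat)$. Then $v=\sum_nv_n$ satisfies $\|v\|_{H^s}\le C_s\delta$. Lemma \ref{lem:av} applies to each $v_n$ and gives
\[
\sup_{\tau\le t}\|u_3(\tau)\|\ge2^{-n}\delta e^{\Lambda t}\ge\omega(t)e^{\Lambda t}\quad\text{for }T_{n-1}\le t\le T_n.
\]
The proof of Theorem \ref{thm1} is complete.\qed

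\section{Proof of Theorem \ref{thm2}}

\subsection{A linear solution that focuses at a given time}

We may assume that $\lambda>\frac35\Lambda$. Put $T=\lambda^{-1}\ln(1/\delta)$. By \eqref{sup} and lower semicontinuity, $\lambda(k)>\lambda$ on some compact interval $I\subset(0,\infty)$ of positive length. Normalize the modes by $Q_0(\psi_k)=1$. For $k\in I$ they lie in a set of the form
\begin{equation}\label{K}
K=\{\psi:\ \|\psi\|_{H^2}\le C,\ Q_0(\psi)\ge c\}.
\end{equation}
Such a set is weakly compact and does not contain $0$. By compactness of $I\times K$, there are finitely many $\phi_i\in C_0^\infty(\R)$ such that $\max_iA_k(\phi_i,\psi_k)\ge c$ for all $k\in I$.

Let $z^i_k$ solve \eqref{disp} for the forms $A_k,B_k,Q_0$, with data $(0,\phi_i)$. It depends continuously on $k$. We apply Lemma \ref{lem:lin} with the rate $\lambda(k)$ and $\eta=0$. For large $T$ and every $k\in I$, it shows that one of the functions $e^{-\lambda(k)T}z^i_k(T)$ lies in a fixed set $K'$ of the form \eqref{K}. No element of $K'$ is constant. So there are finitely many $\chi_j\in C_0^\infty(\R)$ with $\max_j|\int z\chi_j'|\ge c$ for all $z\in K'$. Consequently some pair $(i,j)$, which may depend on $T$, satisfies
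\begin{equation}\label{pair}
\int_Ie^{-\lambda(k)T}|b(k)|\dd k\ge c,\qquad\text{where }b(k)=\int_\R z^i_k(T)\chi_j'\dd x_3.
\end{equation}

Put $\theta(k)=\mathbf 1_I(k)e^{-\lambda(k)T}\operatorname{sgn}b(k)$, and define the real field
\[
u^*=\int_{\R^2}\theta(|\xi|)W_\xi[\phi_i]\dd\xi.
\]
By \eqref{fiber}, the solution of \eqref{disp} with data $(0,u^*)$ is
\[
\zeta^*=\int_{\R^2}\theta(|\xi|)W_\xi[z^i_{|\xi|}]\dd\xi.
\]
Lemma \ref{lem:lin}(1) and Plancherel's theorem give, for $t\le T$,
\begin{equation}\label{pk1}
\|u^*\|_{H^s}\le C_s\delta,\qquad\|\zeta^*_t(t)\|+\|\zeta^*(t)\|_{H^1}\le Ce^{\lambda(t-T)}.
\end{equation}

Fix a radial $\varphi\in C_0^\infty(\R^2)$ with $\hat\varphi\ge c$ for $|\xi|\in I$. Let $\mathcal O$ be a ball that contains the supports of all the functions $\varphi(x_h)\chi_j(x_3)$. For solenoidal $v$, define
\[
\mathcal L(v)=\int v_3\,\varphi\chi_j'=-\int v_h\cdot\nabla_h\varphi\,\chi_j.
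\]
The two expressions show that
\begin{equation}\label{Lb}
|\mathcal L(v)|\le C\min\big\{\|v_3\|_{L^2(\mathcal O)},\ \|v_h\|_{L^2(\mathcal O)}\big\}.
\end{equation}
By \eqref{pair} and the choice of signs,
\begin{equation}\label{pk2}
\mathcal L(\zeta^*(T))=\int_{\R^2}\theta(|\xi|)b(|\xi|)\hat\varphi(\xi)\dd\xi\ge c.
\end{equation}

Finally, $u^*=(\nabla_h\partial_3\Phi,-\Delta_h\Phi)$ for a function $\Phi$ with $\|\Phi\|_{H^s}\le C_s\delta$ for all $s$. Multiply $\Phi$ by a sufficiently wide cutoff. By Lemma \ref{lem:lin}(1), the bounds \eqref{pk1} and \eqref{pk2} persist, with other constants. We may therefore assume that $u^*\in C^\infty_{0,\sigma}$.

\subsection{The nonlinear solution}

Take $u_0=\alpha u^*$, where $\alpha\in(0,1)$ is small and independent of $\delta$. By \eqref{pk1}, case (B) of Proposition \ref{pro:up} applies. Every admissible solution thus satisfies $\E(t)\le C\alpha e^{\lambda(t-T)}$ on $[0,T]$, and
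\[
\int_0^T\mathcal L(u(t))\dd t\ge c\alpha-C\alpha^{11/9}\ge c\alpha/2.
\]
The interval $(0,T-L)$ contributes at most $C\alpha e^{-\lambda L}$ to this integral. This is less than $c\alpha/4$ for a fixed large $L$. Hence $\mathcal L(u(t))\ge c\alpha/(4L)$ on a subset of $(T-L,T)$ of positive measure. Now \eqref{Lb} gives the theorem.\qed

\section{Proof of Theorem \ref{thm3}}

Let $M$ denote either $\sup_{t\le T}\E(t)$ or $\sup_{t\le T}\|(\varrho,u)(t)\|_{L^2}$. We may assume that $M<\infty$. Since $M$ is nondecreasing in $T$, it suffices to treat almost every large $T$. So we may also assume that \eqref{w2} holds at time $T$ and that $\|\varrho(T)\|_{H^{-1}}+\|u(T)\|\le2M$.

\subsection{Choice of the mode}

Put $k_T=(\Gamma\ln T/T)^2$. By Lemma \ref{lem:long}, we can fix $\Gamma\ge1$ so large that $e^{-\lambda(k)T}\le T^{-4}$ for $k_T\le k\le2k_T$ and all large $T$. The function
\[
G(\xi)=\|\widehat{\rho u}(T,\xi)\|_{L^2(\R)}+\|\hat\varrho(T,\xi)\|_{H^{-1}(\R)}
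\]
satisfies $\int_{|\xi|\le1}G^2\dd\xi\le CM^2$. It therefore has a Lebesgue point $\xi_0$ with
\[
k:=|\xi_0|\in[k_T,2k_T],\qquad G(\xi_0)\le CM/k.
\]
Let $\lambda=\lambda(k)$, and let $\psi=\psi_k$ be as in Lemma \ref{lem:long}.

Plane waves are not in $V$, so we average them. For $0<\epsilon<k/2$, set
\[
w=\frac1{\pi\epsilon^2}\int_{|\xi-\xi_0|<\epsilon}\overline{W_\xi[\psi]}\dd\xi.
\]
The real and imaginary parts of $w$ belong to $V$. By \eqref{W} and Lemma \ref{lem:long}, uniformly in $\epsilon$,
\begin{equation}\label{wb}
\|w\|_{L^\infty}\le C,\qquad\|\nabla w\|_{L^\infty}\le C\lambda^{1/2},\qquad\|\nabla w_3\|_{W^{1,\infty}}\le Ck\le C\lambda^2.
\end{equation}

\subsection{The amplitude of the mode}

Define
\[
J(t)=\lambda\int\rho u\cdot w-g\langle\varrho,w_3\rangle.
\]
From \eqref{w1}, \eqref{w2} and \eqref{Qform} we obtain
\begin{gather*}
J'-\lambda J=-a_\lambda(u,w)+\mathcal N,\\
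\mathcal N=\lambda\int\rho u\otimes u:\nabla w-\int\varrho u\cdot(\lambda^2w+g\nabla w_3),
\end{gather*}
where $a_\lambda=\lambda^2A+\lambda B-Q$. Hence
\begin{equation}\label{J}
|J(0)|\le e^{-\lambda T}|J(T)|+\int_0^Te^{-\lambda t}|\mathcal N|\dd t+\int_0^T|a_\lambda(u,w)|\dd t.
\end{equation}
We estimate the four terms as $\epsilon\to0$, with $T$ fixed.

By \eqref{mode}, the functional $(\lambda^2A_{|\xi|}+\lambda B_{|\xi|}-Q_0)(\cdot,\psi)$ on $H^2(\R)$ vanishes for $|\xi|=k$. So its norm is at most $C_k\epsilon$ for $|\xi-\xi_0|<\epsilon$. Also $\|\hat u_3\|_{H^2(\R)}\le C\|\hat u\|_{H^1(\R)}$ for these $\xi$, by incompressibility. Using \eqref{fiber} and the Cauchy--Schwarz inequality, we get
\[
|a_\lambda(u,w)|\le C_k\Big(\int_{|\xi-\xi_0|<\epsilon}\|\hat u(t,\xi)\|_{H^1(\R)}^2\dd\xi\Big)^{1/2}.
\]
Since $u\in L^2(0,T;H^1)$, the last term of \eqref{J} tends to zero with $\epsilon$.

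By \eqref{wb} and \eqref{tri2},
\[
|\mathcal N|\le C\lambda^{3/2}\|u\|^2+C\lambda^2\min\big\{\|\varrho\|\,\|u\|,\ \|\varrho\|_{H^{-1}}\|u\|_{H^1}\big\}.
\]
For either meaning of $M$, summation over unit intervals gives
\[
\int_0^Te^{-\lambda t}|\mathcal N|\dd t\le C\lambda^{1/2}M^2\le C\Big(\frac{\ln T}T\Big)^{1/2}M^2.
\]

The normalization $A_k(\psi)=1/k$ and the choice of $\xi_0$ give
\[
\limsup_{\epsilon\to0}e^{-\lambda T}|J(T)|\le CT^{-4}k^{-1/2}G(\xi_0)\le CM/T.
\]

Finally, since the data are integrable,
\[
\lim_{\epsilon\to0}J(0)=\lambda\int\rho_0u_0\cdot\overline{W_{\xi_0}[\psi]}-g\int\varrho_0\,\psi(x_3)e^{-i\xi_0\cdot x_h}.
\]
By Lemma \ref{lem:long}, $|\psi(x_3)e^{-i\xi_0\cdot x_h}-\psi(0)|\le C\min\{1,k|x|\}$. Dominated convergence shows that this limit equals $-g\psi(0)m+o(1)$ as $T\to\infty$. Recall that $\psi(0)\ge c$.

Inserting these estimates into \eqref{J}, we find for large $T$ that
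\[
c|m|\le C\Big(\frac{\ln T}T\Big)^{1/2}M^2+\frac{CM}T.
\]
Since $M\le1+M^2$, it follows that $M^2\ge c|m|(T/\ln T)^{1/2}$ for large $T$. This completes the proof.\qed

\end{document}
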